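\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{para}[defn]{}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bx}{\mathbf{x}}
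\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{Free abelian quotients of groups of birational diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the groups of birational diffeomorphisms of the sphere and of the real projective space of dimension $n\geq 5$ are generated neither by involutions nor by algebraic subgroups. Each of these groups maps onto a free abelian group of uncountable rank, by a homomorphism which vanishes on all regularizable elements.
\end{abstract}
\maketitle

\section*{Introduction}

A birational diffeomorphism of a smooth real algebraic variety $X$ is a real birational self-map which is defined at every real point, and whose inverse has the same property. These maps form a group $\Aut(X(\R))$, contained both in the group of birational transformations of $X$ and in the group of diffeomorphisms of $X(\R)$. For the circle it is just $\mathrm{PGL}(2,\R)$. For the sphere $\Sp^2$ and for the projective plane it is already infinite dimensional: it acts $k$-transitively for every $k$ \cite{HM}, it is dense in the group of all diffeomorphisms \cite{KM}, and it has an uncountable quotient of exponent two \cite{Zim}. It nevertheless has very simple generators. Koll\'ar and Mangolte \cite{KM} proved that $\Aut(\Sp^2(\R))$ is generated by the algebraic group $\mathrm{PO}(3,1)$ and one family of cubic involutions, and Ronga and Vust \cite{RV} that $\Aut(\p^2(\R))$ is generated by linear and quintic maps; see also \cite{BM}.

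No set of generators is known in higher dimension. The usual sources of birational diffeomorphisms are algebraic subgroups, involutions, and the twisting maps, which rotate each member of a family of spheres by an amount depending on the member. All of these are \emph{regularizable}: they become automorphisms on a suitable birational model, not necessarily complete. Let us write $\Aut(X(\R))_{\reg}$ for the normal subgroup generated by the regularizable elements. The question we address is whether it is the whole group, as it is for $\Sp^2$.

For Cremona groups, the corresponding question has been answered in the last few years. Blanc, Lamy and Zimmermann \cite{BLZ} found large quotients of $\Bir(\p^n)$ for $n\geq 3$, which are still generated by involutions. Lin and Shinder \cite{LS} then proved that $\Bir(\p^n_k)$ is not generated by regularizable elements when $n\geq 4$ and $k\subset\C$, and Blanc, Schneider and Yasinsky \cite{BSY} obtained free quotients of $\Bir(\p^n_\C)$ in the same range. These results do not decide the question for the subgroup of birational diffeomorphisms. Over $\R$, for instance, the example in dimension four used in \cite{LS} is a map of Hassett and Lai \cite{HL} whose base locus is a surface of degree $9$. Such a surface always has real points. Our main result is the following.

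\begin{thm}\label{MainThm}
Let $X$ be the sphere $\Sp^n$ or the projective space $\p^n_\R$ with $n\geq 5$, or the fourfold $\Sp^3\times\Sp^1$.

1) The quotient $\Aut(X(\R))/\Aut(X(\R))_{\reg}$ maps onto a free abelian group whose rank is the cardinality of the continuum. In particular $\Aut(X(\R))$ is not generated by its elements of finite order, its algebraic subgroups and its twisting maps.

2) A basis of this free abelian group lifts to any given $\mathcal{C}^\infty$-neighbourhood of the identity.

3) If $\dim X\geq 5$, then $\Aut(X(\R))$ is not generated by $\Aut(X(\R))_{\reg}$ together with a set of maps of bounded degree.
\end{thm}

The theorem leaves open the cases of $\Sp^n$ and $\p^n_\R$ for $n=3,4$. In dimension three another method is needed, because the invariant that we use vanishes on $\Bir(\p^3_\C)$ \cite{LS}.

This invariant is the one of Lin and Shinder. It compares the birational types of the divisors contracted by a map and by its inverse, so our task is to find birational diffeomorphisms for which these types differ. Let $M$ be a quaternion and $\zeta$ a complex number. We consider maps of the form
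\[
(M,\zeta)\mapsto (MA(\lambda),\lambda\zeta),\qquad
A(\lambda)=\frac12\begin{pmatrix}1+\lambda&1-\lambda\\ \lambda^{-1}-1&1+\lambda^{-1}\end{pmatrix},
\]
where $\lambda$ is a rational function of modulus one. They preserve $|M|$ and $|\zeta|$. The loop $A$ is chosen so that the map is birational for a large family of functions $\lambda$ close to $1$.

Over $\C$, the map induced on a general level set of $(|M|^2,|\zeta|^2)$ is a cubo-cubic transformation of a quadric fourfold. Its base locus and that of its inverse are birational to two K3 surfaces of degree $12$, which are not isomorphic. Such transformations occur in the classification of Hern\'andez G\'omez \cite{HG}, and they are close relatives of the map of \cite{HL}, from which we borrow the lattice argument that tells the two surfaces apart. We need them in a particular presentation, so we prove directly everything that we use about them.

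The article has four sections. In the first, we recall the invariant of Lin and Shinder and collect two facts on fibrations by K3 surfaces. The second is concerned with the complex transformations above, which we obtain from the hyperplane sections of a fivefold with two rulings. In the third we put a real structure on this construction and use it to produce birational diffeomorphisms. The last section compares their invariants, and Theorem~\ref{MainThm} follows.

\section{Recollection on birational invariants}

Varieties are irreducible, and complex unless they are said to be real. A property holds at a very general point if it holds outside a countable union of proper closed subsets.

\subsection{The invariant of Lin and Shinder}
\indent\newline\noindent We denote by $\mathcal{B}_{n-1}$ the free abelian group on the birational classes $[D]$ of varieties $D$ of dimension $n-1$.

\begin{defn}[\cite{LS}]
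Let $\phi\colon Y\dashrightarrow Y'$ be a birational map between varieties of dimension $n$, restricting to an isomorphism between dense open subsets $U$ and $U'$. We put
\[
c(\phi)=\sum_{D'\subset Y'\setminus U'}[D']-\sum_{D\subset Y\setminus U}[D]\ \in\ \mathcal{B}_{n-1},
\]
where the sums run over the irreducible components of dimension $n-1$.
\end{defn}

\begin{para}\label{cProperties}
Shrinking $U$ adds the same terms to both sums, so $c(\phi)$ is well defined. Choosing compatible open subsets gives $c(\psi\phi)=c(\psi)+c(\phi)$. Hence $c$ is a group homomorphism on $\Bir(Y)$, and it is unchanged under conjugation by a birational map $Y\dashrightarrow Y'$.

We call a birational self-map \emph{regularizable} if, over $\C$, it is conjugate to an automorphism of some variety. The invariant $c$ vanishes on these maps. They include the elements of finite order, the elements of algebraic subgroups by Weil's regularization theorem \cite{Weil,Kraft}, and the maps which preserve each fibre of a fibration and act on the generic fibre by an automorphism. Twisting maps are of the last kind.
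\end{para}

\subsection{Fibrations by K3 surfaces}
\indent\newline\noindent Let $B\subset\p^l$ be a projective variety, possibly a point. By a \emph{K3 fibration} over $B$ we mean a surjective morphism $\Sigma\to B$ from a smooth projective variety, whose general fibre is irreducible and birational to a K3 surface. We call it \emph{positive} if $\omega_\Sigma\otimes\Oc_B(-1)$ has a non-zero section.

\begin{lem}\label{Lem:Fibres}
Let $\Sigma_1$ and $\Sigma_2$ be positive K3 fibrations over $B$ such that $\Sigma_1\times\p^1$ is birational to $\Sigma_2\times\p^1$. Then there exists $g\in\Bir(B)$ such that, for general $b\in B$, the fibre of $\Sigma_1$ over $b$ is birational to the fibre of $\Sigma_2$ over $g(b)$.
\end{lem}
\begin{proof}
The varieties $\Sigma_i$ carry non-zero canonical forms, so they are not uniruled. A birational map between the products therefore preserves the rulings, and descends to a birational map $\Sigma_1\dashrightarrow\Sigma_2$. A general fibre of $\Sigma_i$ has geometric genus one, so a ratio of two canonical forms on $\Sigma_i$ belongs to $\C(B)$. By positivity these ratios generate $\C(B)$. This subfield is thus preserved by the birational map.
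\end{proof}

\begin{lem}\label{Lem:Cut}
Assume that $\dim B\geq1$. Let $W\to B\times\p^1$ be a K3 fibration whose restriction to $\{b\}\times\p^1$ has non-constant period map for general $b$. Then there is an integer $e_0$ with the following property. If $e>e_0$ and if $p,q$ are general forms of degree $e$ on $\p^l$, the preimage $\Sigma\subset W$ of the divisor $\{qt_1=pt_0\}$ is a K3 fibration over $B$, and $\omega_\Sigma\otimes\Oc_B(e_0-e)$ has a non-zero section. In particular $\Sigma$ is positive.
\end{lem}
\begin{proof}
Let $W_b\to\p^1$ be the restriction to a general $\{b\}\times\p^1$. The direct image of $\omega_{W_b/\p^1}$ is a line bundle. By a theorem of Fujita \cite{Fuj,CD}, such a direct image is the sum of an ample bundle and of a unitary flat bundle, the latter coming from a local subsystem of the cohomology of the smooth fibres. As the period map is not constant, our line bundle has degree at least $1$. So $\omega_{W_b}\otimes\Oc_{\p^1}(1)$ has a non-zero section.

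It follows that the direct image of $\omega_W\otimes\Oc(0,1)$ on $B$ is not zero, and that $\omega_W\otimes\Oc(e_0,1)$ has a non-zero section for some $e_0\geq0$. The divisors $\{qt_1=pt_0\}$ form a very ample linear system on $B\times\p^1$, which has dimension at least two. By Bertini's theorems, a general $\Sigma$ is smooth and irreducible, it lies over the graph of the rational function $p/q$, and the above section does not vanish identically on it. We conclude by the adjunction formula $\omega_\Sigma=\omega_W\otimes\Oc(e,1)|_\Sigma$.
\end{proof}

\section{A fivefold with two rulings and its hyperplane sections}

In this section we construct a family of birational self-maps $\phi_\omega$ of $V=\mathrm{SL}(2,\C)\times\C^*$, and we describe the divisors that they contract.

\subsection{Construction of the fivefold}
\indent\newline\noindent We write $[u,v]$ for the determinant of two vectors of $\C^2$. A point of $V$ is a pair $(M,\zeta)$, where the columns $u,v$ of $M$ satisfy $[u,v]=1$.

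\begin{para}\label{Coordinates}
The matrix $A(\lambda)$ of the introduction has determinant $1$, and $A(1)$ is the identity. We consider the two projections
\[
\pi,\pi'\colon V\times\C^*\to V,\qquad \pi(M,\zeta,\lambda)=(M,\zeta),\qquad \pi'(M,\zeta,\lambda)=(MA(\lambda),\lambda\zeta).
\]
Let $u',v'$ be the columns of $MA(\lambda)$ and let $\zeta'=\lambda\zeta$. Then $u'-v'=\lambda u-v$ and $u'+v'=u+\lambda^{-1}v$. We introduce two lists of six functions on $V\times\C^*$, in which bold letters denote vectors of $\C^2$:
\begin{equation}\label{Eq:xy}
\begin{aligned}
x&=(x_0,x_1,\bx,\bx')=(1,\ \zeta,\ u,\ \zeta v),\\
y&=(y_0,y_1,\by,\by')=(1,\ \zeta',\ u'-v',\ \zeta'(u'+v'))=(1,\ \lambda\zeta,\ \lambda u-v,\ \zeta(\lambda u+v)).
\end{aligned}
\end{equation}
They identify the targets of $\pi$ and $\pi'$ with the open subsets $\{x_0x_1\neq0\}$ and $\{y_0y_1\neq 0\}$ of the smooth quadrics
\[
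Q=\{x_0x_1=[\bx,\bx']\}\subset\p^5,\qquad Q'=\{2y_0y_1=[\by,\by']\}\subset\p^5.
\]
Let $Z\subset Q\times\p^5$ be the subscheme defined by the bilinear equations
\begin{equation}\label{Eq:Z}
\begin{aligned}
x_1\by&=y_1\bx-y_0\bx', &\qquad [\bx,\by]&=-x_0y_0, &\qquad [\bx',\by]&=-x_0y_1,\\
x_0\by'&=y_1\bx+y_0\bx', & [\bx,\by']&=x_1y_0, & [\bx',\by']&=-x_1y_1.
\end{aligned}
\end{equation}
Formulas \eqref{Eq:xy} identify $V\times\C^*$ with the open subset $\{x_0x_1y_0y_1\neq0\}$ of $Z$. We keep the names $\pi,\pi'$ for the two projections of $Z$, and we denote by $H,H'$ the pull-backs of the two hyperplane classes. Finally, $Q$ contains the disjoint lines
\[
L_1=\{x_0=x_1=0,\ \bx=0\},\qquad L_2=\{x_0=x_1=0,\ \bx'=0\},
\]
and the same equations in $y$ define lines $L_1',L_2'\subset Q'$.
\end{para}

\begin{lem}\label{Lem:Z}
The scheme $Z$ is a smooth irreducible fivefold contained in $Q\times Q'$, and it has an automorphism which exchanges the roles of $\pi$ and $\pi'$. Moreover:
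\begin{enumerate}
\item Over $Q\setminus(L_1\cup L_2)$, it is the bundle of lines of a rank two subbundle $\Kc\subset\Oc^6$ with $\det\Kc^\vee=\Oc(2)$.
\item Over a neighbourhood of a point of $L_i$, it is a hypersurface $\{n_1z_1+n_2z_2+n_3z_3=0\}$ in a trivial $\p^2$-bundle, where $n_1,n_2,n_3$ are local coordinates which define $L_i$.
\item The cohomology of $Z$ consists of classes of type $(k,k)$, with $b_2=2$ and $b_4=5$.
\item We have $K_Z=-2H-2H'$, $H^4H'=HH'^4=2$ and $H^3H'^2=H^2H'^3=4$.
\end{enumerate}
\end{lem}
\begin{proof}
We solve \eqref{Eq:Z} in charts, using the identity $[\bx,\bx']w=[w,\bx']\bx+[\bx,w]\bx'$. Where $x_0=1$, the equations are equivalent to
\[
y_0=-[\bx,\by],\qquad y_1=-[\bx',\by],\qquad \by'=y_1\bx+y_0\bx',
\]
with $\by$ free. Where $x_1=1$, they are equivalent to
\[
y_0=[\bx,\by'],\qquad y_1=-[\bx',\by'],\qquad \by=y_1\bx-y_0\bx',
\]
with $\by'$ free.

The equations are invariant under $\mathrm{SL}(2,\C)$, and the rest of $Q$ is covered by translates of two charts. Each of them is the product of a unipotent subgroup with one of the slices $\bx'=(1,0)$ and $\bx=(1,0)$. On the first slice we have $\bx=(x_2,-x_0x_1)$, and the equations become
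\begin{equation}\label{Eq:Chart1}
\by=(y_2,-x_0y_1),\quad \by'=(y_3,-x_1y_1),\quad y_0=x_2y_1-x_1y_2,\quad 2x_2y_1=x_1y_2+x_0y_3 .
\end{equation}
On the second we have $\bx'=(x_2,x_0x_1)$, and they become
\begin{equation}\label{Eq:Chart2}
\by=(y_2,-x_0y_0),\quad \by'=(y_3,x_1y_0),\quad y_1=x_2y_0+x_1y_2,\quad 2x_2y_0=x_0y_3-x_1y_2 .
\end{equation}
This gives (2) and the existence of $\Kc$, and shows that $Z$ is smooth and irreducible. It is thus the closure of $V\times\C^*$, so it lies in $Q\times Q'$. The substitution
\[
(x,y)\mapsto\big((y_0,y_1,\by,\tfrac12\by'),\ (-2x_0,x_1,2\bx,-2\bx')\big)
\]
preserves $Q\times Q'$ and the span of the equations \eqref{Eq:Z}. It is the required symmetry.

The map $\Kc\to\Oc^2$ given by $y\mapsto\by$ is an isomorphism where $x_0\neq0$. In the chart $x_1=1$ it reads $\by'\mapsto-[\bx',\by']\bx-[\bx,\by']\bx'$, and its determinant is $\pm x_0^2$. Hence $\det\Kc^\vee=\Oc(2)$, which completes (1).

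By (1) and (2), the class of $Z$ in the Grothendieck ring of varieties is
\[
(1+\mathbb{L})(1+\mathbb{L}+2\mathbb{L}^2+\mathbb{L}^3+\mathbb{L}^4)+2(1+\mathbb{L})\mathbb{L}^2=1+2\mathbb{L}+5\mathbb{L}^2+5\mathbb{L}^3+2\mathbb{L}^4+\mathbb{L}^5,
\]
where $\mathbb{L}$ is the class of the affine line. This gives (3). The preimage of the two lines has codimension two, so $K_Z$ is computed from (1). A general conic in $Q$ misses the two lines, and restricting $\Kc$ to it gives $H^3H'^2=4$. Clearly $H^4H'=2$, and the other two numbers follow by symmetry.
\end{proof}

\subsection{Hyperplane sections}
\indent\newline\noindent A hyperplane section of $Z\subset\p^5\times\p^5$ meets the general fibre of each ruling once. We now study the resulting birational maps.

\begin{para}\label{Omega}
Let $\Omega\subset H^0(Z,H+H')$ be the span of the products of an entry of $x$ and an entry of $y$. It defines a very ample linear system. Through \eqref{Eq:xy} we view $\Omega$ as a space of functions on $V\times\C^*$. Sorting these functions by the power of $\zeta$, we find the following basis, in which a dot denotes the symmetric product of two vectors, with its three entries:
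\[
\begin{array}{ll}
\zeta^0: & 1,\quad u,\quad \lambda u-v,\quad u\cdot(\lambda u-v);\\
\zeta^1: & 1,\quad \lambda,\quad \lambda u,\quad v,\quad u\cdot(\lambda u+v),\quad v\cdot(\lambda u-v);\\
\zeta^2: & \lambda,\quad \lambda v,\quad \lambda u+v,\quad v\cdot(\lambda u+v).
\end{array}
\]
Thus $\dim\Omega=8+12+8=28$.

For general $\omega\in\Omega$, the divisor $\Gamma=\{\omega=0\}\subset Z$ is smooth and maps birationally onto $Q$ and $Q'$. We obtain a birational map
\[
\phi_\omega=\pi'\circ(\pi|_\Gamma)^{-1}\colon V\dashrightarrow V .
\]
The special element $\omega_0=x_0y_1-x_1y_0=\zeta(\lambda-1)$ gives the identity. By Lemma~\ref{Lem:Z}, we have on $\Gamma$
\begin{equation}\label{Eq:Numbers}
K_\Gamma=-H-H',\qquad H^4=H'^4=2,\qquad H^3H'=HH'^3=6,\qquad H^2H'^2=8 .
\end{equation}
\end{para}

\begin{prop}\label{Prop:K3}
For general $\omega\in\Omega$, the morphism $\Gamma\to Q$ is the blow-up of a smooth surface $S_\omega$ of degree $10$, with exceptional divisor $E\sim 3H-H'$. The lines $L_1,L_2$ are $(-1)$-curves on $S_\omega$. Their contraction is a K3 surface $T_\omega$, polarized by the class $h=H+L_1+L_2$ of degree $12$. For very general $\omega$, the Picard group of $T_\omega$ is $\Z h$.
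\end{prop}
\begin{proof}
Away from the two lines, $\omega$ is a general member of a space of sections which generates $\Kc^\vee(1)$. Its zero locus is smooth of codimension two, and $\Gamma$ is the blow-up of this locus.

Near a point of $L_i$, we write $\omega=c_1z_1+c_2z_2+c_3z_3$ in the notation of Lemma~\ref{Lem:Z}(2). For general $\omega$, the functions $c_k$ have no common zero on the curve $L_i$. If, say, $c_3\neq0$, then $\Gamma$ has the equation
\[
(n_1-n_3c_1/c_3)\,z_1+(n_2-n_3c_2/c_3)\,z_2=0 .
\]
The two coefficients vanish on $L_i$ and have independent differentials there. So $\Gamma$ is everywhere the blow-up of a smooth surface $S=S_\omega$, which contains both lines.

The Lefschetz hyperplane theorem gives $b_2(\Gamma)=2$ and $b_3(\Gamma)=0$. Hence $S$ is connected and $b_1(S)=0$. Comparing $K_\Gamma=-4H+E$ with \eqref{Eq:Numbers} gives $E\sim3H-H'$. Therefore
\[
\deg S=-H^2E^2=10,\qquad (K_S+4H)\cdot H=c_1(N_{S/Q})\cdot H=-HE^3=42,
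\]
so that $K_S\cdot H=2$. Since $\det\Kc^\vee(1)=\Oc(4)$, the canonical bundle of $S$ is trivial outside the two lines. Thus $K_S\sim k_1L_1+k_2L_2$ with $k_1+k_2=2$. By adjunction $(k_i+1)L_i^2=-2$, so $k_i\leq1$. It follows that $k_1=k_2=1$ and $L_i^2=-1$. The contraction of the lines has trivial canonical bundle and $b_1=0$, so it is a K3 surface. The class $h$ is orthogonal to both lines and descends to an ample class of square $12$. It is primitive because the intersection form is even.

The monodromy acts irreducibly on the vanishing cohomology in $H^4(\Gamma,\Q)$ \cite[Theorem 3.27]{Voi}. For very general $\omega$, the vanishing Hodge classes form an invariant subspace. This subspace is proper, since $H^{3,1}(\Gamma)\cong H^{2,0}(S)$ is not zero while $H^{3,1}(Z)=0$. So it is zero, and the Hodge classes of $H^4(\Gamma,\Q)$ have rank $b_4(Z)=5$. As $b_4(Q)=2$, the Picard number of $S$ is $3$ and that of $T_\omega$ is $1$.
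\end{proof}

By symmetry the same statements hold for $\Gamma\to Q'$. We denote the corresponding objects by $S'_\omega$, $E'$, $T'_\omega$ and $h'$.

\subsection{Isomorphism classes}
\indent\newline\noindent Here we show that $T_\omega$ and $T'_\omega$ are different, and that they vary with many moduli. The first proof follows the method of \cite{HL}.

\begin{prop}\label{Prop:Different}
For very general $\omega\in\Omega$, the surfaces $T_\omega$ and $T'_\omega$ are not isomorphic.
\end{prop}
\begin{proof}
Let $j\colon H^2(S_\omega,\Z)\to H^4(\Gamma,\Z)$ be the pull-back to $E$ followed by the push-forward to $\Gamma$. We have $j(a)\cdot j(b)=-a\cdot b$, and $H^4(\Gamma,\Z)$ is the orthogonal sum of $H^4(Q,\Z)$ and the image of $j$. The Picard group of $S_\omega$ has the orthogonal basis $h,L_1,L_2$. Consequently
\begin{equation}\label{Eq:Div12}
z\cdot j(h)\in12\Z\quad\text{for every integral Hodge class } z\in H^4(\Gamma,\Z).
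\end{equation}

We define $j'$ in the same way, and we claim that $j(h)\cdot j'(h')=84$. Let $D_i=\pi^{-1}(L_i)$ and $D'_k=\pi'^{-1}(L'_k)$, which are smooth threefolds in $Z$, and let $\Pi_i$ and $\Pi'_k$ be their intersections with $\Gamma$. Then
\[
j(h)=HE+\Pi_1+\Pi_2,\qquad j'(h')=H'E'+\Pi_1'+\Pi_2' .
\]
There are three kinds of terms.

a) By \eqref{Eq:Numbers}, we have $HE\cdot H'E'=HH'(3H-H')(3H'-H)=80-18-18=44$.

b) On the ruled surface $\Pi_i$ we have $H^2=0$, $HE=-1$ and $E^2=-(K_{S_\omega}+4H)\cdot L_i=-3$. Since $H'E'=(3H-E)(8H-3E)$, we get $\Pi_i\cdot H'E'=17-9=8$. Symmetrically $\Pi'_k\cdot HE=8$.

c) By \eqref{Eq:Chart1} and \eqref{Eq:Chart2}, the scheme $D_i\cap D'_k$ is cut out in the $\p^2$-bundle $D_i$ by two of the three fibre coordinates. So the intersection is transverse, and it is a curve which maps isomorphically onto $L_i$ and onto $L'_k$. Its degree with respect to $H+H'$ is $2$, whence $\Pi_i\cdot\Pi'_k=2$.

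The sum is $44+4\cdot8+4\cdot2=84$, as claimed.

Suppose now that $g\colon T_\omega\to T'_\omega$ is an isomorphism. Then $g_*h=h'$. Both $j$ and $j'\circ g_*$ map the transcendental lattice $h^\perp\subset H^2(T_\omega,\Z)$ onto the orthogonal complement of the Hodge classes in $H^4(\Gamma,\Z)$. They thus differ by a Hodge isometry of $h^\perp$. This lattice has the odd rank $21$, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy}. Hence $j'\circ g_*=\epsilon j$ on $h^\perp$, with $\epsilon=\pm1$.

Choose $a\in H^2(T_\omega,\Z)$ with $a\cdot h=1$. Applying the last equality to $12a-h\in h^\perp$ gives
\[
12z=j'(h')-\epsilon j(h),\qquad\text{where } z=j'(g_*a)-\epsilon j(a).
\]
So $z$ is an integral Hodge class with $z\cdot j(h)=7+\epsilon$. This contradicts \eqref{Eq:Div12}.
\end{proof}

\begin{prop}\label{Prop:Moduli}
There is a dense open subset $\Omega^\circ\subset\Omega$, defined over $\Qb$, on which the polarized surfaces $T_\omega$ and $T'_\omega$ define two morphisms $m$ and $m'$ to the moduli space of K3 surfaces of degree $12$, such that:
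\begin{enumerate}
\item $m(\omega)\neq m'(\omega)$ for all $\omega\in\Omega^\circ$;
\item every fibre of $m$ or of $m'$ has codimension at least $8$.
\end{enumerate}
\end{prop}
\begin{proof}
All the constructions are defined over $\Qb$. By Proposition~\ref{Prop:Different}, condition (1) holds on a dense open subset. For (2), by semicontinuity and symmetry, it suffices to bound the fibre of $m$ through a very general point.

By \eqref{Eq:Numbers}, the classes
\[
H-E=H'-2H,\qquad 2H-E=H'-H,\qquad H+H'-E=2(H'-H)
\]
have negative intersection with $H'^3$, so they are not effective on $\Gamma$. For the first two classes, this means that $S_\omega$ spans $\p^5$ and lies on no quadric other than $Q$. For the third, it means that an element of $\Omega$ which vanishes on $E$ is proportional to $\omega$. So the surface $S_\omega\subset Q$ determines the point $[\omega]\in\p(\Omega)$.

Fix a K3 surface $T$ with Picard group $\Z h$ and $h^2=12$. The class $h$ is very ample and has $8$ independent sections \cite[Chapter 2]{Huy}. If $T_\omega\cong T$, then $S_\omega$ is therefore the blow-up of two points of $T$, embedded in $\p^5$ by the complete system $|h-L_1-L_2|$ in such a way that the unique quadric containing it is $Q$. Such surfaces depend on at most $4+\dim\Aut(Q)=19$ parameters. Since $\dim\p(\Omega)=27$, this proves (2).
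\end{proof}

\section{Construction of birational diffeomorphisms}

We now perturb $\omega_0$ in a real direction. On the varieties of Theorem~\ref{MainThm}, which are fibred by products of spheres $\Sp^3\times\Sp^1$, we let the perturbation vanish to high order where the fibration degenerates.

\subsection{The real structure}
\indent\newline\noindent We identify the quaternions $\HH$ with the matrices $M$ having columns $u\in\C^2$ and $v=(-\bar u_2,\bar u_1)$. If $|\lambda|=1$, then $A(\lambda)$ is a quaternion of norm one.

\begin{para}\label{RealStructure}
On $\HH\times\C$ we consider the functions $r=|M|^2=[u,v]$ and $\rho=|\zeta|^2$, and the ring
\[
\Ac=\C[u_1,u_2,v_1,v_2,\zeta^{\pm1},r^{-1},\rho^{\pm1}].
\]
Complex conjugation acts on $\Ac[\lambda^{\pm1}]$ by
\[
\bar u=(v_2,-v_1),\qquad \bar v=(-u_2,u_1),\qquad \bar\zeta=\rho/\zeta,\qquad \bar\lambda=1/\lambda .
\]
Let $\Theta$ be the automorphism of $\Ac[\lambda^{\pm1}]$ which replaces $M$ by $MA(\lambda)$ and $\zeta$ by $\lambda\zeta$, and which fixes $r$, $\rho$ and $\lambda$. It commutes with conjugation.

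We define $x$ and $y$ by the same formulas \eqref{Eq:xy} as before, and we let $\Lambda$ be the $\C[r^{\pm1},\rho^{\pm1}]$-module spanned by the products of their entries. Dividing the first row of $M$ by $r$ commutes with $\Theta$, and multiplies the entries of $x$ and $y$ by powers of $r$. This gives identifications
\begin{equation}\label{Eq:Trivial}
\mathrm{Spec}(\Ac)=V\times(\C^*)^2,\qquad \Lambda=\Omega\otimes\C[r^{\pm1},\rho^{\pm1}].
\end{equation}
For $\xi\in\Lambda$ we put $\xi^\dagger=-\lambda\zeta^2\rho^{-1}\bar\xi$, and we say that $\xi$ is \emph{real} if $\xi^\dagger=\xi$. For example $\omega_0=\zeta(\lambda-1)$ is real.
\end{para}

\begin{lem}\label{Lem:Real}
The module $\Lambda$ is generated by finitely many real elements $\xi_k$ with coefficients in $\Q(i)$. For each of them there are $a_k,a'_k\in\Ac$ such that
\[
\xi_k=\zeta\,(\lambda a_k-\bar a_k)=\zeta\,\Theta(\lambda a'_k-\bar a'_k).
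\]
\end{lem}
\begin{proof}
By the formulas for conjugation, the entries of $\zeta\bar x$ are those of $x$ and the entries of $\lambda\zeta\bar y$ are those of $y$, up to order, signs and factors $\rho$. So $\dagger$ is an antilinear involution of $\Lambda$. We take for the $\xi_k$ the elements $\xi+\xi^\dagger$ and $i(\xi-\xi^\dagger)$, where $\xi$ runs over the products of entries.

The entries of $x$ lie in $\Ac$, and those of $y$ in $\Ac+\lambda\Ac$. Likewise the entries of $y$ lie in $\Theta(\Ac)$, and those of $x$ in $\Theta(\Ac)+\lambda^{-1}\Theta(\Ac)$, because
\[
x_1=\lambda^{-1}y_1,\qquad 2\bx=\lambda^{-1}\by+y_1^{-1}\by',\qquad 2\bx'=\by'-\lambda^{-1}y_1\by .
\]
As $\zeta^{-1}=\lambda y_1^{-1}$, the element $\eta=\xi_k/\zeta$ is a polynomial of degree at most one in $\lambda$, both over $\Ac$ and over $\Theta(\Ac)$. The reality of $\xi_k$ reads $\eta=-\lambda\bar\eta$, which gives the two expressions.
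\end{proof}

\subsection{Spheres and projective spaces}
\indent\newline\noindent Let $X$ be one of the varieties of Theorem~\ref{MainThm}, of dimension $n$. We denote by $\Rc\subset\C(X)$ the ring of complex-valued rational functions defined at every point of $X(\R)$.

\begin{para}\label{FourCases}
We equip $X$ with a rational map $(M,\zeta)$ to $\HH\times\C$, a dominant real rational map $\beta$ to a projective variety $B\subset\p^l$ of dimension $n-4$, and a function $\delta$.

a) For $X=\Sp^3\times\Sp^1\subset\HH\times\C$, we let $B$ be a point and $\delta=1$.

b) For $X=\Sp^n=\{|M|^2+|\zeta|^2+|w|^2=1\}\subset\HH\times\C\times\R^{n-5}$, we take $\beta=(1:r:w)$ and $\delta=r\rho$.

c) For $X=\p^n_\R$ with $n\geq6$, we use homogeneous coordinates $(M_0:\zeta_0:w)$ in $\HH\times\C\times\R^{n-5}$. We take $M=M_0/w_1$, $\zeta=\zeta_0/w_1$ and
\[
\beta=\big(|M_0|^2:|\zeta_0|^2:(w_iw_k)_{i\leq k}\big),\qquad \delta=\frac{|M_0|^2|\zeta_0|^2w_1^2}{(|M_0|^2+|\zeta_0|^2+|w|^2)^3}.
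\]

d) For $X=\p^5_\R$, we use real homogeneous coordinates $(U:\varepsilon)$ in $\C^2\times\C$. We let $M$ be the quaternion with first column $u=U/\bar\varepsilon$, and we take $\zeta=\varepsilon/\bar\varepsilon$ and
\[
\beta=(|U|^2:|\varepsilon|^2),\qquad \delta=\frac{|U|^2|\varepsilon|^2}{(|U|^2+|\varepsilon|^2)^2}.
\]

The following properties are read off from the formulas in each case. The map $\beta$ is defined on all of $X(\R)$. The functions $r,\rho,\delta$ are non-zero elements of $\R(B)$. We have $\delta\in\Rc$, and every element of $\Ac$ defines an element of $\Rc[\delta^{-1}]$. Finally, $\beta$ and \eqref{Eq:Trivial} give a birational map $X_\C\dashrightarrow B\times V$.

We fix an integer $N$ such that the products of $\delta^Na_k$ and $\delta^Na'_k$ with $1$, $r$ and $\rho$ all lie in $\delta^2\Rc$.
\end{para}

\begin{para}\label{Parameters}
Our maps depend on two kinds of data. The first is a tuple $f=(f_k)$ of polynomials of degree at most one in three variables $s,r,\rho$. By \eqref{Eq:Trivial}, it defines a morphism
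\[
\omega_f\colon(\C^*)^3\to\Omega,\qquad \omega_f(s,r,\rho)=\omega_0+s\sum_kf_k(s,r,\rho)\,\xi_k .
\]
The second is a pair $(p,q)$ of real forms of the same even degree $e$ on $\p^l$. We substitute for $s$ the function $\delta^Np/q\in\R(B)$, and we write $\omega(b)$ for the value of $\omega_f(s,r,\rho)$ at a general point $b\in B$. We let $q_0$ be the power of degree $e$ of the sum of the squares of the coordinates of $\p^l$.
\end{para}

\begin{prop}\label{Prop:Diffeo}
Let $f$ have real coefficients, and let $(p,q)$ be close enough to $(0,q_0)$. Then there is a birational diffeomorphism $\psi\in\Aut(X(\R))$ which acts on $B\times V$ by $(b,z)\mapsto(b,\phi_{\omega(b)}(z))$. It tends to the identity in the $\mathcal{C}^\infty$-topology as $(p,q)$ tends to $(0,q_0)$.
\end{prop}
\begin{proof}
Put
\[
\kappa=1+s\sum_kf_k\,\bar a_k,\qquad \kappa'=1+s\sum_kf_k\,\bar a'_k .
\]
The function $p/q$ lies in $\Rc$, since $q$ is positive. By the choice of $N$, both $\kappa$ and $\kappa'$ lie in $1+\delta^2\Rc$, and they tend to $1$ in the $\mathcal{C}^\infty$-topology on the compact manifold $X(\R)$. We may thus assume that they are units of $\Rc$. The functions $\mu=\kappa/\bar\kappa$ and $\mu'=\kappa'/\bar\kappa'$ then lie in $1+\delta^2\Rc$ and have modulus one on $X(\R)$. We define two real rational self-maps of $X$ over $B$ by
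\[
\psi\colon(M,\zeta)\mapsto(MA(\mu),\mu\zeta),\qquad \psi'\colon(M,\zeta)\mapsto(MA(\mu')^{-1},\mu'^{-1}\zeta).
\]

By Lemma~\ref{Lem:Real}, we have
\[
\omega_f=\zeta\,(\lambda\bar\kappa-\kappa)=\zeta\,\Theta(\lambda\bar\kappa'-\kappa'),
\]
where $\Theta$ fixes the functions on $B$. The first expression says that the divisor $\{\omega_f=0\}$ is the graph $\lambda=\mu$ with respect to $\pi$, so $\psi$ acts on the fibres by $\phi_{\omega(b)}$. The second says that it is the graph $\lambda=\mu'$ with respect to $\pi'$. Hence $\mu'\circ\psi=\mu$, and $\psi'$ is the inverse of $\psi$.

It remains to see that both maps are defined at all real points. In cases a), b) and c) this is clear: in the given coordinates, they multiply the quaternion and the complex number by regular functions of norm one, and they leave $w$ unchanged. In case d), the first column of $MA(\mu)$ has the form $u+(\mu-1)(c_1u+c_2v)$ with $c_1,c_2\in\Rc$. Writing $U^*=(-\bar U_2,\bar U_1)$, we get
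\[
\psi(U:\varepsilon)=\Big(\bar\kappa\,\big(U+(\mu-1)(c_1U+c_2\zeta^{-1}U^*)\big):\kappa\varepsilon\Big).
\]
The functions $\mu-1$ and $(\mu-1)\zeta^{-1}$ lie in $\delta\Rc$. So the two components are regular, the second one is non-zero where $\varepsilon\neq0$, and the first one equals $U$ where $\varepsilon=0$. The same argument applies to $\psi'$, with $\bar\kappa'$ in place of $\kappa$.
\end{proof}

\section{Quotients of the groups of birational diffeomorphisms}

Here we choose the data of \ref{Parameters} generically and compute the invariant $c$ of the resulting maps.

\subsection{Generic coefficients}
\indent\newline\noindent The field $\R$ has transcendence degree $2^{\aleph_0}$ over $\Q$. We can therefore fix a set $\mathcal{F}$ of $2^{\aleph_0}$ real tuples $f$ as in \ref{Parameters}, all of whose coefficients, taken together, are algebraically independent over $\Q$.

\begin{lem}\label{Lem:Generic}
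Let $f_1,f_2\in\mathcal{F}$, let $m_1,m_2\in\{m,m'\}$, and let $\theta_1,\theta_2\in(\C^*)^3$ be such that $\omega_{f_1}(\theta_1)$ and $\omega_{f_2}(\theta_2)$ lie in $\Omega^\circ$. If
\[
m_1(\omega_{f_1}(\theta_1))=m_2(\omega_{f_2}(\theta_2)),
\]
then $f_1=f_2$, $\theta_1=\theta_2$ and $m_1=m_2$.
\end{lem}
\begin{proof}
Let $C\subset\Omega^\circ\times\Omega^\circ$ be the fibre product of $m_1$ and $m_2$. It has codimension at least $8$ by Proposition~\ref{Prop:Moduli}(2).

The $\xi_k$ span $\Omega$ for every value of $(r,\rho)$, and a polynomial of degree one takes arbitrary values at two distinct points. So, for fixed $\theta_1\neq\theta_2$, the affine map $f\mapsto(\omega_f(\theta_1),\omega_f(\theta_2))$ from the space of complex tuples to $\Omega\times\Omega$ is surjective. The preimage of $C$ thus has codimension at least $8$. Now the pairs $(\theta_1,\theta_2)$ depend on $6$ parameters. The tuples $f$ for which some pair of distinct points is sent into $C$ are therefore contained in a proper closed subset defined over $\Qb$. No element of $\mathcal{F}$ lies in such a subset. This excludes the case $f_1=f_2$, $\theta_1\neq\theta_2$.

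The same count applies to the map $(f_1,f_2)\mapsto(\omega_{f_1}(\theta_1),\omega_{f_2}(\theta_2))$, which is surjective for all $\theta_1,\theta_2$. This excludes the case $f_1\neq f_2$. Finally $m_1=m_2$ by Proposition~\ref{Prop:Moduli}(1).
\end{proof}

\begin{prop}\label{Prop:Value}
Let $f\in\mathcal{F}$. For every large even integer $e$, there are real pairs $(p,q)$ arbitrarily close to $(0,q_0)$ for which the birational diffeomorphism $\psi_f$ of Proposition~\ref{Prop:Diffeo} satisfies
\[
c(\psi_f)=[\Sigma_f\times\p^1]-[\Sigma'_f\times\p^1].
\]
Here $\Sigma_f$ and $\Sigma'_f$ are positive K3 fibrations over $B$. For very general $b\in B$, we have $\omega(b)\in\Omega^\circ$, the fibres over $b$ are birational to $T_{\omega(b)}$ and $T'_{\omega(b)}$, and these surfaces have Picard number one. If $n\geq5$, the geometric genus of $\Sigma_f$ tends to infinity with $e$.
\end{prop}
\begin{proof}
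Consider the rational map
\[
B\times\p^1\dashrightarrow\Omega,\qquad (b,t)\mapsto\omega_f\big(\delta(b)^Nt,\,r(b),\,\rho(b)\big).
\]
At a general $\Qb$-point $(b,t)$, its value is the image of $f$ under a surjective affine map defined over $\Qb$. This value is thus generic in $\Omega$ over $\Qb$. It lies in $\Omega^\circ$, and it is conjugate under $\Aut(\C/\Qb)$ to a very general point, so both associated K3 surfaces have Picard number one. The same then holds for very general $(b,t)$.

We pull back the two families of surfaces and take smooth projective models. This gives K3 fibrations $W$ and $W'$ over $B\times\p^1$. By Lemma~\ref{Lem:Generic}, their fibres vary in moduli along a general $\{b\}\times\p^1$, so their period maps are not constant there, by the Torelli theorem.

We take $e$ larger than the bounds that Lemma~\ref{Lem:Cut} gives for $W$ and $W'$. Every neighbourhood of $(0,q_0)$ contains real pairs $(p,q)$ which are very general among complex pairs, and we choose one. We let $\Sigma_f$ and $\Sigma'_f$ be the restrictions of $W$ and $W'$ to the divisor $t=p/q$. They are positive K3 fibrations, their very general fibres have minimal models of Picard number one, and the geometric genus of $\Sigma_f$ is at least $h^0(\Oc_B(e-e_0))$. If $B$ is a point, then $t$ is simply a small very general real number, and positivity is automatic.

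Let $B^\circ\subset B$ be a dense smooth open subset on which $\omega(b)$ is defined and lies in $\Omega^\circ$. By Proposition~\ref{Prop:K3}, the map $B^\circ\times Q\dashrightarrow B^\circ\times Q'$ induced by $\psi_f$ is a blow-up followed by a blow-down. The two exceptional divisors are birational to $\Sigma_f\times\p^1$ and $\Sigma'_f\times\p^1$, so the invariant of this map is $[\Sigma_f\times\p^1]-[\Sigma'_f\times\p^1]$. The complements of $V$ in $Q$ and in $Q'$ are isomorphic, so the two open embeddings of $B^\circ\times V$ have the same invariant. The formula for $c(\psi_f)$ now follows from \ref{cProperties}.
\end{proof}

\subsection{The free abelian quotient}
\indent\newline\noindent For each $f\in\mathcal{F}$ we choose a map $\psi_f$ as in Proposition~\ref{Prop:Value}. These maps can all be taken in a given $\mathcal{C}^\infty$-neighbourhood of the identity, so the next statement contains Theorem~\ref{MainThm}.

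\begin{prop}\label{Prop:Final}
Let $X$ be $\Sp^3\times\Sp^1$, or $\Sp^n$ or $\p^n_\R$ with $n\geq5$.
\begin{enumerate}
\item There is a homomorphism $\chi\colon\Aut(X(\R))\to\bigoplus_{f\in\mathcal{F}}\Z$ which vanishes on $\Aut(X(\R))_{\reg}$ and sends the maps $\psi_f$ to the standard basis.
\item If $\dim X\geq5$, then for every set $G\subset\Aut(X(\R))$ of maps of bounded degree, the subgroup generated by $G$ and $\Aut(X(\R))_{\reg}$ is proper.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We first show that the classes $[\Sigma_f\times\p^1]$ and $[\Sigma'_f\times\p^1]$, for $f\in\mathcal{F}$, are pairwise distinct. Suppose that two of them agree. By Lemma~\ref{Lem:Fibres}, a very general fibre of the first fibration is birational to a very general fibre of the second. The corresponding K3 surfaces are then isomorphic. They have Picard number one, so the isomorphism respects the polarizations. We obtain an equality
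\[
m_1(\omega_{f_1}(\theta_1))=m_2(\omega_{f_2}(\theta_2))
\]
as in Lemma~\ref{Lem:Generic}, where $(f_1,m_1)$ and $(f_2,m_2)$ are the labels of the two fibrations. By that lemma the labels coincide.

We let $\chi(\phi)$ be the family of coefficients of the classes $[\Sigma_f\times\p^1]$ in $c(\phi)$. By \ref{cProperties}, this is a homomorphism which vanishes on regularizable elements. By Proposition~\ref{Prop:Value} and the previous paragraph, $\chi(\psi_f)$ is the basis vector of index $f$.

(2) We identify $X_\C$ birationally with $\p^n$. The elements of $G$ and their inverses then have bounded degree, and so do the hypersurfaces that they contract. The Hodge number $h^{n-2,0}$ of a smooth projective model is bounded on any bounded family of varieties, by resolution of singularities and noetherian induction. Hence $c$ maps the subgroup generated by $G$ and $\Aut(X(\R))_{\reg}$ into the span of the classes whose $h^{n-2,0}$ is below a fixed bound.

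On the other hand, $[\Sigma_f\times\p^1]$ has coefficient $1$ in $c(\psi_f)$, and $h^{n-2,0}(\Sigma_f\times\p^1)$ is the geometric genus of $\Sigma_f$. It exceeds the bound if $\psi_f$ is constructed with $e$ large enough. Such a map $\psi_f$ lies outside the subgroup.
\end{proof}

\begin{rem}
On $\Sp^n$, all the maps $\psi_f$ fix the points where $\delta=0$. After stereographic projection from one of these points, they become birational diffeomorphisms of the real affine space. So assertions 1) and 3) of Theorem~\ref{MainThm} also hold for $\Aut(\mathbb{A}^n(\R))$ when $n\geq5$.
\end{rem}

\end{document}
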